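\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, tikz-cd}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\ok}{{\mathcal{O}_K}}
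\newcommand{\oc}{{\mathcal{O}_C}}
\newcommand{\gk}{{G_K}}
\newcommand{\site}{(\mathcal{O}_K)_{\prism}}
\newcommand{\perfsite}{(\mathcal{O}_K)^{\mathrm{perf}}_{\prism}}
\newcommand{\obar}{\overline{\mathcal{O}}_{\prism}}
\newcommand{\gs}{\mathfrak{S}}
\newcommand{\gsbar}{\overline{\mathfrak{S}}{}}
\newcommand{\ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\ue}{\underline{e}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\nht}{\mathrm{nHT}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title[Hodge-Tate crystals and a change of basis]{Hodge-Tate prismatic crystals and a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field, with arbitrary ramification and arbitrary perfect residue field. A theorem of Gao, building on work of Min-Wang, identifies rational Hodge-Tate prismatic crystals on $\ok$ with nearly Hodge-Tate representations. We give a short proof. The Galois group acts on a crystal through a matrix power of one scalar cocycle, which is the cyclotomic character times a coboundary. A single change of basis removes the coboundary and displays the Sen operator. The same cocycle also gives the classification of the crystals. The proof uses no locally analytic vectors, no Sen theory over the Kummer tower, and no Hodge-Tate stack.
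\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a simpler proof of the main theorem of \cite{Gao22}. We recall the theorem and its history in \S\ref{s11}, and describe the argument in \S\ref{s12}.

\subsection{Prismatic crystals and $C$-representations}\label{s11}

By work of Bhatt-Scholze \cite{BS22, BS23}, lattices in crystalline Galois representations are the same as $F$-crystals on the absolute prismatic site. If one forgets the Frobenius, reduces modulo the prismatic ideal and inverts $p$, one obtains objects that belong instead to Sen's theory \cite{Sen80} of semi-linear representations.

\begin{notation}\label{nota1}
\begin{enumerate}
\item The field $K$ is complete for a discrete valuation and has characteristic $0$; its residue field $k$ is perfect of characteristic $p>0$. We write $C$ for the completion of an algebraic closure $\overline K$, $\fkm$ for the maximal ideal of $\mathcal O_{\overline K}$, and $\gk$ for $\mathrm{Gal}(\overline K/K)$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E(u)\in W(k)[u]$, and put
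\[ a:=E'(\pi)\in \ok\smallsetminus\{0\}. \]

\item The objects of the site $\site$ are the bounded prisms $(A,I)$ with a map $\ok\to A/I$, and its topology is the flat one. The perfect prisms form the subsite $\perfsite$. Both sites carry the sheaf $\obar[1/p]:(A,I)\mapsto (A/I)[1/p]$.

\item A \emph{rational Hodge-Tate crystal} on either site, or a \emph{crystal} for short, assigns functorially to each $(A,I)$ a finite projective $(A/I)[1/p]$-module $\bM(A)$, in such a way that $\bM(A)\otimes_AB\to\bM(B)$ is bijective for every map $(A,I)\to(B,J)$. Such an $\bM$ is automatically a sheaf. The category of crystals is written $\Vect(-,\obar[1/p])$.

\item Finite dimensional $C$-vector spaces with a continuous semi-linear $\gk$-action form the category $\rep_\gk(C)$. Each object $W$ has a $C$-linear \emph{Sen operator} $\Phi_W$ (see \S\ref{s21}), whose eigenvalues are the \emph{Sen weights} of $W$.
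\end{enumerate}
\end{notation}

\begin{defn}[{\cite[Def. 1.1.3]{Gao22}}]
The full subcategory $\rep^{\nht}_\gk(C)\subset\rep_\gk(C)$ of \emph{nearly Hodge-Tate} representations consists of the objects whose Sen weights all lie in the group $\mathbb Z+a^{-1}\fkm$.
\end{defn}

\begin{theorem}[{\cite[Thm. 1.1.5]{Gao22}}]\label{thmmain}
Restriction to perfect prisms and evaluation at Fontaine's prism $\ainf$ give a commutative square of tensor functors
\[
\begin{tikzcd}
{\Vect(\site,\obar[1/p])} \arrow[r, hook] \arrow[d, "\simeq"] & {\Vect(\perfsite,\obar[1/p])} \arrow[d, "\simeq"] \\
\rep^{\nht}_\gk(C) \arrow[r, hook] & \rep_\gk(C)
\end{tikzcd}
\]
in which the vertical functors are equivalences and the horizontal ones are fully faithful.
\end{theorem}

We prove all of this statement, for every $K$ and every $p$.

\begin{remark}\label{remhistory}
The earlier proofs go as follows.
\begin{enumerate}
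\item Min-Wang \cite{MW21} obtained the right vertical equivalence, classified crystals by vector spaces with an endomorphism, and conjectured that this endomorphism is a multiple of the Sen operator. Gao \cite{Gao22} proved the conjecture and deduced the theorem; see also the joint paper \cite{GMW23}. He builds a Sen theory over the Kummer tower $\bigcup_nK(\pi^{1/p^n})$. This takes locally analytic vectors in overconvergent period rings, a theorem of Berger-Colmez \cite{BC16}, a monodromy descent, and the computation of a normalizing constant.

\item Ansch\"utz-Heuer-Le Bras \cite{AHLB22} gave another proof, following Bhatt-Lurie \cite{BL22}, who treat the unramified case. It uses the presentation of the Hodge-Tate stack of $\ok$ as a classifying stack, and the Galois cohomology of a new period ring $B_{\mathrm{en}}$.

\item The papers \cite{GMW23, AHLB22} also contain results on logarithmic crystals, perfect complexes and cohomology, which we do not consider. Nor do we use the analytic Hodge-Tate stack of \cite{ALRS26}, which sees all $C$-representations.
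\end{enumerate}
\end{remark}

\subsection{A scalar cocycle and Sen theory}\label{s12}

\begin{notation}\label{notaprisms}
Let $(\gs,(E))$ be the Breuil-Kisin prism, where $\gs=W(k)[[u]]$ and $\varphi(u)=u^p$. Let $(\ainf,\ker\theta)$ be Fontaine's prism, where $\ainf=W(\mathcal O_{C^\flat})$ and $\theta:\ainf\to\oc$ is the usual surjection; $\gk$ acts on this object of $\perfsite$. A compatible system $\pi^\flat$ of $p$-power roots of $\pi$ gives a map of prisms $\iota:\gs\to\ainf$, $u\mapsto[\pi^\flat]$, and $\xi:=\iota(E)$ generates $\ker\theta$. Put
\[ t(g):=\theta\big(g(\xi)/\xi\big)\in\mathcal O_C^\times,\qquad g\in\gk. \]
\end{notation}

The main step towards Thm. \ref{thmmain} is the following form of the conjecture of Min-Wang.

\begin{theorem}[cf. Thm. \ref{thmsen}]
Let $\bM$ be a crystal on $\site$, and let $\ue$ be a $K$-basis of $\bM(\gs)$, viewed through $\iota$ as a $C$-basis of $W=\bM(\ainf)$. There is a matrix $\Theta$ over $K$ such that
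\[ g(\ue)=\ue\,t(g)^\Theta\quad(g\in\gk),\qquad \Phi_W(\ue)=\ue\,\Theta. \]
\end{theorem}

The proof rests on the fact that $t(g)=\chi(g)z/g(z)$ for some $z\in C^\times$, where $\chi$ is the cyclotomic character. This fact is used twice.

First, the values of $t$ accumulate at $1$, so a power series is determined by its values at the points $t(g)$. This lets us read the stratification of $\bM$ from the Galois action, and gives the first formula.

Second, on an open subgroup of $\gk$ we may replace $z$ by $y=z/z_0$, where $z_0$ is algebraic and close to $z$. The matrix $y^\Theta$ then converges, and in the basis $\ue\,y^\Theta$ the subgroup acts by $\chi(g)^\Theta$. By the definition of the Sen operator, this gives the second formula.

\begin{remark}
We indicate what is saved and what is borrowed.
\begin{enumerate}
\item The change of basis (Prop. \ref{propkey}) takes the place of the Kummer Sen theory of \cite[\S\S2--3]{Gao22}, and of the stack and the period ring in \cite{AHLB22}. Evaluation at the points $t(g)$ takes the place of two steps in \cite{MW21}: the injectivity part of Lem. \ref{lempd}, deduced there from work of Tian \cite{Tia23}, and the determination of all solutions of the cocycle condition.

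\item No result of \cite{Gao22, MW21, GMW23, AHLB22} is assumed. We quote Sen's basic theorem (Thm. \ref{thmSen}), standard facts on the prismatic site (Prop. \ref{propBS}), and, for the right vertical arrow only, standard facts on perfectoid rings and spaces (\S\ref{s41}).

\item The formula for $t$ expresses the classical isomorphism $(\ker\theta/(\ker\theta)^2)[1/p]\simeq C(1)$, and the cocycle $t^\Theta$ was computed in \cite{MW21}. The closest precedent for Prop. \ref{propkey} is the discussion in \cite{AHLB22} of the relation between $B_{\mathrm{en}}$ and Colmez's ring $B_{\mathrm{Sen}}$ \cite{Col94}. Periods are approximated by algebraic elements in \cite[\S4]{BC16} and \cite[\S3.2]{Gao22}, and Du-Liu \cite{DL21} study the self-product of $\gs$ by mapping it to $\ainf$. The surjectivity argument in Lem. \ref{lempd} is that of Min-Wang, the criterion in Lem. \ref{lemconv} appears in \cite[\S4.1]{Gao22}, and the argument in \S\ref{s41} is the standard one.
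\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
In \S\ref{s2} we recall the Sen operator and carry out the change of basis; no prisms appear there. In \S\ref{s3} we compute the self-product of the Breuil-Kisin prism modulo $E$. In \S\ref{s4} we prove Thm. \ref{thmmain}.

\subsection{Notations and conventions}

\begin{convention}
Bases are row vectors, and $\chi$ has Sen weight $1$. For $r\geq1$ we put $U_r=1+p^r\oc$, a $\gk$-stable open subgroup of $C^\times$.
\end{convention}

\begin{notation}\label{notapower}
For $\Theta\in\Mat_d(K)$, put
\[ T^\Theta:=\exp(\Theta\log T)=\sum_{n\geq0}\Theta(\Theta-1)\cdots(\Theta-n+1)\frac{(T-1)^n}{n!}\in\Mat_d(K[[T-1]]). \]
Comparing coefficients shows that this is the only formal solution of
\begin{equation}\label{eqode}
T\,F'(T)=F(T)\,\Theta,\qquad F(1)=1.
\end{equation}
We have the formal identity $(T_1T_2)^\Theta=T_1^\Theta T_2^\Theta$. For $r\gg0$ the series converges on $U_r$ and defines a homomorphism $U_r\to\GL_d(C)$, $s\mapsto s^\Theta$. Its values commute with $\Theta$, and it is $\gk$-equivariant because $\Theta$ has entries in $K$.
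\end{notation}

\section{Sen theory and matrix powers}\label{s2}

In this section, we recall the facts that we need about the Sen operator, and then compute this operator for a cocycle of the form $t^\Theta$.

\subsection{The Sen operator}\label{s21}

For $W\in\rep_\gk(C)$, let $D_K(W)$ be the set of vectors that are fixed by $\ker\chi\subset\gk$ and whose $\gk$-orbit spans a finite dimensional $K$-vector space.

\begin{theorem}[{\cite[Thms. 2--4 and 6]{Sen80}}]\label{thmSen}
We have $D_K(W)\otimes_{K(\mu_{p^\infty})}C=W$, and there is a unique $C$-linear endomorphism $\Phi_W$ of $W$ such that
\begin{equation}\label{eqsen}
\Phi_W(x)=\lim_{\chi(g)\to1}\frac{g(x)-x}{\log\chi(g)}\qquad\text{for all }x\in D_K(W).
\end{equation}
Moreover, $W^{\gk}\otimes_KC=\ker\Phi_W$.
\end{theorem}

By \eqref{eqsen}, $\Phi_W$ commutes with $\gk$, and it obeys the Leibniz rule for tensor products and $\Hom$. It does not change when $K$ is replaced by a finite extension $K'$, since $D_K(W)\subset D_{K'}(W)$. The next statements are also due to Sen \cite[Thms. 5--7]{Sen80}; we recall their short proofs.

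\begin{cor}\label{corSen}
Let $W,W_1,W_2\in\rep_\gk(C)$.
\begin{enumerate}
\item $\Hom_\gk(W_1,W_2)\otimes_KC=\{f\in\Hom_C(W_1,W_2): f\Phi_{W_1}=\Phi_{W_2}f\}$.
\item If $\Phi_{W_1}$ and $\Phi_{W_2}$ have the same matrix in suitable bases, then $W_1\simeq W_2$.
\item In a suitable basis of $W$, the matrix of $\Phi_W$ has entries in $K$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Thm. \ref{thmSen} to $\Hom_C(W_1,W_2)$. In the situation of (2), the determinant is a non-zero polynomial function on the space in (1). As $K$ is infinite, it is non-zero at some point of $\Hom_\gk(W_1,W_2)$. For (3), let $\Theta$ be the matrix of $\Phi_W$ in any basis. Since $\Phi_W$ commutes with $\gk$, each $g(\Theta)$ is similar to $\Theta$. So the invariant factors of $\Theta$ have coefficients in $C^\gk=K$, and we take the rational canonical form.
\end{proof}

\subsection{The change of basis}\label{s22}

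In this subsection, $z$ is any element of $C^\times$, and $t:\gk\to C^\times$ denotes the function
\begin{equation}\label{eqt}
t(g)=\chi(g)\,z/g(z).
\end{equation}
It is continuous and satisfies $t(gh)=t(g)\,g(t(h))$.

\begin{prop}\label{propkey}
Let $W\in\rep_\gk(C)$ have a basis $\ue$, and let $\Theta\in\Mat_d(K)$. Suppose that $g(\ue)=\ue\,t(g)^\Theta$ for all $g$ close enough to $1$. Then $\Phi_W(\ue)=\ue\,\Theta$.
\end{prop}
\begin{proof}
Take $r$ as in Notation \ref{notapower}. As $\overline K$ is dense in $C$, there is $z_0\in\overline K^\times$ with $y:=z/z_0\in U_r$. Choose a finite extension $K'$ of $K(z_0)$ so large that every $g\in G_{K'}$ satisfies the hypothesis and has $\chi(g),t(g)\in U_r$. For such $g$ we have $t(g)\,g(y)=y\,\chi(g)$ in $U_r$. Hence the basis $\ue':=\ue\,y^\Theta$ satisfies
\[ g(\ue')=\ue\,t(g)^\Theta g(y)^\Theta=\ue\,y^\Theta\chi(g)^\Theta=\ue'\,\chi(g)^\Theta,\qquad g\in G_{K'}. \]
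Since $\chi(g)^\Theta\in\GL_d(K)$, the vectors of $\ue'$ lie in $D_{K'}(W)$, and \eqref{eqsen} over $K'$ gives $\Phi_W(\ue')=\ue'\,\Theta$. Finally, $y^\Theta$ commutes with $\Theta$, so $\Phi_W(\ue)=\ue\,\Theta$.
\end{proof}

\begin{cor}\label{cordense}
There are $h_n\in\gk$ with $t(h_n)\neq1$ and $t(h_n)\to1$. A series in $K[[T-1]]$ that converges near $1$ and vanishes at $t(h_n)$ for all $n\gg0$ is zero.
\end{cor}
\begin{proof}
If there were no such $h_n$, then $t$ would equal $1$ near the identity. Prop. \ref{propkey} would then apply to $W=C$ and $\ue=1$ with both $\Theta=0$ and $\Theta=1$, which is absurd. The second assertion holds because the zeros of a non-zero convergent power series are isolated.
\end{proof}

\section{The Breuil-Kisin prism}\label{s3}

In this section, we realize the self-product of $\gs$ modulo $E$ as a ring of power series in $T-1$, and we decide when $T^\Theta$ has entries in this ring.

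\subsection{Self-products and their Galois points}

\begin{prop}\label{propBS}
\begin{enumerate}
\item The prism $(\gs,(E))$ covers the final object of the topos of $\site$. Its $(n+1)$-fold coproduct $\gs^n$ as a prism over $\ok$ exists, and is $(p,E)$-completely flat over $\gs$.
\item Write $p_0,\dots,p_n:\gs\to\gs^n$ for the structure maps, and $u_i=p_i(u)$. As a $\delta$-algebra over $\gs$ via $p_0$, the ring $\gs^1$ is topologically generated by
\[ X:=(u_1-u_0)/E(u_0). \]
\item Finite projective $A/I$-modules satisfy descent for the covers of $\site$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) and (2) see \cite[Ex. 2.6(1)]{BS23}, an application of the prismatic envelopes of \cite[Prop. 3.13]{BS22}. Item (3) is faithfully flat descent modulo the powers of $p$; see the lines after \cite[Thm. 2.2]{BS23}.
\end{proof}

\begin{notation}\label{notaev}
Put $\gsbar^n=\gs^n/E(u_0)$. By Prop. \ref{propBS}(1), this is a $p$-complete and torsion free $\ok$-algebra. Let $T\in\gsbar^1$ be the class of $E(u_1)/E(u_0)$. Since $u_1=u_0+E(u_0)X$, Taylor's formula gives
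\[ T=1+aX\quad\text{in }\gsbar^1. \]
For $g\in\gk$, the pair of maps $\iota,\,g\circ\iota:\gs\to\ainf$ defines a map $\gs^1\to\ainf$. Its reduction is a map of $\ok$-algebras
\[ \ev_g:\gsbar^1\to\oc,\qquad \ev_g(T)=\theta\big(g(\xi)/\xi\big)=t(g). \]
\end{notation}

From now on, $t$ is this function. By the next lemma, \S\ref{s22} applies to it.

\begin{lemma}\label{lemt}
Let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ be a compatible system of primitive $p$-power roots of unity, let $\mu=[\varepsilon]-1\in\ker\theta$, and let $z=\theta(\mu/\xi)$. Then $z\neq0$, and \eqref{eqt} holds.
\end{lemma}
\begin{proof}
The element $\mu/\varphi^{-1}(\mu)$ generates $\ker\theta$, so $z$ is a unit times $\theta(\varphi^{-1}(\mu))=\zeta_p-1$. Next, $g(\mu)=(1+\mu)^{\chi(g)}-1\equiv\chi(g)\mu \pmod{\mu^2}$. Therefore
$g(z)\,t(g)=\theta(g(\mu)/\xi)=\chi(g)\,z$.
\end{proof}

\subsection{Divided powers}

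Let $\ok\{X\}$ be the ring of series $\sum_nc_nX^n/n!$ with $c_n\in\ok$ and $c_n\to0$. Through $T=1+aX$, we regard an element $F$ of $\ok\{X\}[1/p]$ as a series $F(T)\in K[[T-1]]$. It converges near $T=1$.

\begin{lemma}\label{lempd}
We have $\gsbar^1=\ok\{X\}$, and $\ev_g(F)=F(t(g))$ for all $F\in\gsbar^1$ and $g\in\gk$.
\end{lemma}
\begin{proof}
All congruences are modulo $E(u_0)$. Let $J$ be the set of $x\in\gs^1$ with $\varphi^m(x)\equiv0$ for all $m\geq1$. For such $m$,
\[ \varphi^m(E(u_0))\,\varphi^m(X)=u_1^{p^m}-u_0^{p^m}\equiv0. \]
The class of $\varphi^m(E)$ in $\ok$ is the value at $\pi^{p^m}$ of an Eisenstein polynomial of degree $\deg E$. It is non-zero, because the roots of that polynomial have the valuation of $\pi$. As $\gsbar^1$ is torsion free, we get $X\in J$. For $x\in J$, the identities
\[ p\,\varphi^m(\delta(x))=\varphi^{m+1}(x)-\varphi^m(x)^p,\qquad m\geq0, \]
show that $\delta(x)\in J$ and that $p\,\delta(x)\equiv-x^p$. By induction,
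\[ \delta^n(X)=\pm X^{p^n}/p^{1+p+\dots+p^{n-1}}\quad\text{in }\gsbar^1[1/p], \]
and this is $X^{p^n}/(p^n)!$ up to a unit of $\mathbb Z_p$. These elements generate the $\ok$-algebra spanned by all the $X^n/n!$. We thus obtain a map $\ok\{X\}\to\gsbar^1$. It is surjective modulo $p$ by Prop. \ref{propBS}(2), hence surjective.

Being $p$-adically continuous, $\ev_g$ sends the image of $F$ to the convergent sum $F(t(g))$. So an element of the kernel vanishes at every $t(g)$, and is zero by Cor. \ref{cordense}.
\end{proof}

\begin{lemma}\label{lemconv}
Let $\Theta\in\Mat_d(K)$.
\begin{enumerate}
\item If $T^\Theta$ has entries in $\ok\{X\}[1/p]$, then the eigenvalues of $\Theta$ lie in $\mathbb Z+a^{-1}\fkm$.
\item If the eigenvalues of $\Theta$ lie in $\mathbb Z+a^{-1}\fkm$, then $T^\Theta\in\GL_d(\ok\{X\})$ after conjugating $\Theta$ by an element of $\GL_d(K)$.
\end{enumerate}
\end{lemma}
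\begin{proof}
We have
\begin{equation}\label{eqBn}
T^\Theta=\sum_{n\geq0}B_n\frac{X^n}{n!},\qquad B_n=\prod_{i=0}^{n-1}(a\Theta-ai).
\end{equation}
If an eigenvalue $\lambda$ is not in $\mathbb Z+a^{-1}\fkm$, then $|a\lambda-ai|\geq1$ for all $i$. So every $B_n$ has an eigenvalue of absolute value at least $1$, and $B_n$ does not tend to $0$. This proves (1).

In (2), the eigenvalues of $a\Theta$ are integral. Putting $a\Theta$ in rational canonical form, we may assume $a\Theta\in\Mat_d(\ok)$. For each eigenvalue $\lambda$ of $\Theta$, one of the elements $a\lambda-ai$ with $0\leq i<p$ lies in $\fkm$. So the eigenvalues of $B_p$ lie in $\fkm$, and $B_p^d\equiv0\pmod\pi$. The product of any $p$ consecutive factors $a\Theta-ai$ is congruent to $B_p$ modulo $p$. Hence $\pi^{\lfloor n/(pd)\rfloor}$ divides $B_n$, and $T^\Theta$ has entries in $\ok\{X\}$. The same argument applies to its inverse $T^{-\Theta}$.
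\end{proof}

\section{Hodge-Tate crystals and Galois representations}\label{s4}

In \S\ref{s41} we treat the right vertical arrow of Thm. \ref{thmmain}. In \S\ref{s42} we compute the Sen operator of a crystal, and in \S\ref{s43} we deduce the left vertical equivalence. In \S\ref{s44} we match our formulas with those in the literature.

\subsection{Crystals on perfect prisms}\label{s41}

We use the following standard facts.
\begin{enumerate}
\item[(a)] The functor $(A,I)\mapsto A/I$ is an equivalence from perfect prisms to perfectoid rings \cite[Thm. 3.10]{BS22}.
\item[(b)] If $(S,S^+)$ is a perfectoid Huber pair over $(K,\ok)$, then $S^+$ is a perfectoid ring. If $R$ is a perfectoid $\ok$-algebra and $R^+$ is the integral closure of its image in $R[1/p]$, then $(R[1/p],R^+)$ is a perfectoid Huber pair. See \cite[Lems. 3.20, 3.21]{BMS18}, and \cite[\S2.1.3]{CS24} for the reduction to $p$-torsion free $R$.
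\item[(c)] On affinoid perfectoid spaces $\Spa(S,S^+)$, finite projective $S$-modules satisfy descent for the v-topology \cite[Thm. 5.2.8, Lem. 17.1.8]{SW20}.
\end{enumerate}

\begin{prop}\label{propperf}
Evaluation at $\ainf$ is an equivalence
\[ \Vect(\perfsite,\obar[1/p])\simeq\rep_\gk(C). \]
\end{prop}
\begin{proof}
By (a), a crystal is a family of finite projective $R[1/p]$-modules, indexed by the perfectoid $\ok$-algebras $R$ and compatible with base change. The map $R\to R^+$ in (b) is functorial and becomes an isomorphism after inverting $p$. So a crystal is the same as a compatible family of finite projective $S$-modules, indexed by the category $\mathcal P$ of affinoid perfectoid spaces $\Spa(S,S^+)$ over $\Spa(K,\ok)$.

For $Y\in\mathcal P$, the product of $Y$ and $\Spa(C,\oc)$ in $\mathcal P$ is the inverse limit of the finite \'etale covers $Y\otimes_KK'$, for $K'/K$ finite Galois. It is a v-cover of $Y$. Thus $\Spa(C,\oc)$ covers the final object, and the functions on its $(n+1)$-fold self-product are the continuous maps $G_K^n\to C$. By (c), a compatible family is the same as a finite dimensional $C$-vector space with a descent datum. In a basis, such a datum is a continuous cocycle $\gk\to\GL_d(C)$, namely the cocycle of the action induced by the automorphisms $g$ of $C$.
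\end{proof}

\subsection{Crystals and their Sen operators}\label{s42}

\begin{construction}\label{consF}
Let $\bM$ be a crystal on $\site$, and let $\ue$ be a basis of the $K$-vector space $\bM(\gs)$. Both $p_0(\ue)$ and $p_1(\ue)$ are bases of $\bM(\gs^1)$. By Lem. \ref{lempd},
\[ p_1(\ue)=p_0(\ue)\,F\quad\text{for a unique }F\in\GL_d(\ok\{X\}[1/p]), \]
which we call the \emph{stratification} of $\bM$. The space $W=\bM(\ainf)$ has the basis $\iota(\ue)$, again written $\ue$. Applying the map $\gs^1\to\ainf$ of Notation \ref{notaev} gives
\begin{equation}\label{eqaction}
g(\ue)=\ue\,F(t(g)),\qquad g\in\gk.
\end{equation}
The series $F(t(g))$ converges uniformly in $g$, because $\ev_g(X^n/n!)\in\oc$. So the action is continuous.
\end{construction}

\begin{theorem}\label{thmsen}
Let $\Theta=F'(1)\in\Mat_d(K)$, where the derivative is taken with respect to $T$. Then $F=T^\Theta$ and $\Phi_W(\ue)=\ue\,\Theta$. Moreover, $W$ is nearly Hodge-Tate.
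\end{theorem}
\begin{proof}
Taking $g=1$ in \eqref{eqaction} gives $F(1)=1$. Choose $r$ such that $F$ converges on $U_r$, and choose $h_n$ as in Cor. \ref{cordense} with $t(h_n)\in U_r$. Fix $g$ with $t(g)\in U_r$, and put $s_n=g(t(h_n))$. Then $s_n\neq1$, $s_n\to1$ and $t(gh_n)=t(g)s_n$. Since $F$ has coefficients in $K$, the relation $(gh_n)(\ue)=g(h_n(\ue))$ reads
\[ F(t(g)s_n)=F(t(g))\,F(s_n). \]
Subtract $F(t(g))$, divide by $s_n-1$, and let $n\to\infty$. We obtain
\[ t(g)\,F'(t(g))=F(t(g))\,\Theta. \]
In particular, $TF'-F\Theta$ vanishes at every $t(h_n)$, so it is zero by Cor. \ref{cordense}. Thus $F$ solves \eqref{eqode}, and $F=T^\Theta$. Now \eqref{eqaction} and Prop. \ref{propkey} give $\Phi_W(\ue)=\ue\,\Theta$. The eigenvalues of $\Theta$ lie in $\mathbb Z+a^{-1}\fkm$ by Lem. \ref{lemconv}(1).
\end{proof}

\subsection{Crystals and nearly Hodge-Tate representations}\label{s43}

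\begin{theorem}\label{thmnht}
Evaluation at $\ainf$ is an equivalence
\[ \Vect(\site,\obar[1/p])\simeq\rep^{\nht}_\gk(C). \]
\end{theorem}
\begin{proof}
The functor takes values in $\rep^{\nht}_\gk(C)$ by Thm. \ref{thmsen}.

\emph{Step 1 (full faithfulness).} For $i=1,2$, let $\bM_i$ be a crystal, with $W_i$ and $\Theta_i$ as in \S\ref{s42}. As $\gs$ covers the final object, a morphism $\bM_1\to\bM_2$ is a linear map $\bM_1(\gs)\to\bM_2(\gs)$ whose two pullbacks to $\gs^1$ agree. In other words, it is a matrix $N$ over $K$ with $NT^{\Theta_1}=T^{\Theta_2}N$, or equivalently with
\[ N\Theta_1=\Theta_2N. \]
The induced map $W_1\to W_2$ has the same matrix $N$. By Thm. \ref{thmsen} and Cor. \ref{corSen}(1), the solutions of this linear equation over $C$ form the space $\Hom_\gk(W_1,W_2)\otimes_KC$. So the $K$-linear map $\Hom(\bM_1,\bM_2)\to\Hom_\gk(W_1,W_2)$ becomes bijective after tensoring with $C$, and hence is bijective.

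\emph{Step 2 (essential surjectivity).} Let $W$ be nearly Hodge-Tate. By Cor. \ref{corSen}(3) and Lem. \ref{lemconv}(2), in some basis $\Phi_W$ has a matrix $\Theta\in\Mat_d(K)$ with $F:=T^\Theta\in\GL_d(\gsbar^1)$.

We check that $F$ is a descent datum on $\mathcal O_K^d$. Use the subscript $ij$ for images under the map $\gsbar^1\to\gsbar^2$ induced by $(p_i,p_j)$. As $T_{ij}$ is the class of $E(u_j)/E(u_i)$, we have $T_{02}=T_{01}T_{12}$. Since $\gsbar^2$ is torsion free, this means
\[ X_{02}=X_{01}+X_{12}+aX_{01}X_{12}. \]
With $B_n$ as in \eqref{eqBn}, the formal identity $(T_1T_2)^\Theta=T_1^\Theta T_2^\Theta$ reads
\[ \sum_nB_n\frac{(X+Y+aXY)^n}{n!}=\Big(\sum_nB_n\frac{X^n}{n!}\Big)\Big(\sum_nB_n\frac{Y^n}{n!}\Big). \]
Each $(X+Y+aXY)^n/n!$ lies in the $p$-completed divided power ring $\ok\{X,Y\}\subset K[[X,Y]]$, and the $B_n$ are integral and tend to $0$. So this is an identity of $p$-adically convergent sums over $\ok\{X,Y\}$. The elements $X_{01}$ and $X_{12}$ have divided powers in $\gsbar^2$ by Lem. \ref{lempd}, so we may substitute them for $X$ and $Y$. The result is the cocycle condition $F_{02}=F_{01}F_{12}$.

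By Prop. \ref{propBS}(1) and (3), $F$ defines a compatible family of finite projective $A/I$-modules on $\site$. Inverting $p$, we get a crystal $\bM$ with stratification $T^\Theta$. By Thm. \ref{thmsen}, the Sen operator of $\bM(\ainf)$ has matrix $\Theta$. Hence $\bM(\ainf)\simeq W$ by Cor. \ref{corSen}(2).
\end{proof}

\begin{proof}[Proof of Thm. \ref{thmmain}]
Restriction and evaluation are tensor functors, and the square commutes because both vertical arrows are evaluation at the perfect prism $\ainf$. These two arrows are equivalences by Thm. \ref{thmnht} and Prop. \ref{propperf}. The bottom arrow is the inclusion of a full subcategory, so the top arrow is fully faithful as well.
\end{proof}

\subsection{Comparison with the formulas of Min-Wang}\label{s44}

\begin{remark}
\begin{enumerate}
\item The variable used in \cite{MW21, Gao22} is $-X$. The endomorphism attached there to a crystal has as its matrix the coefficient $A_1$ of $-X$ in $F$. By \eqref{eqBn}, $A_1=-a\Theta$. So Thm. \ref{thmsen} says that $-A_1/E'(\pi)$ is the matrix of the Sen operator in the basis $\ue$. This is the conjecture of Min-Wang, first proved in \cite[Thm. 4.3.3]{Gao22}.

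\item Define $c(g)\in\mathbb Z_p$ by $g(\pi^\flat)=\varepsilon^{c(g)}\pi^\flat$. Then $\ev_g(X)=\pi z\,c(g)$, and so
\[ 1+a\pi z\,c(g)=t(g)=\chi(g)\,z/g(z). \]
With the left-hand expression, \eqref{eqaction} is the formula of Min-Wang for the Galois action, and the Kummer cocycle $c$ in it leads to the Kummer tower. With the right-hand expression, the cyclotomic tower is enough.
\end{enumerate}
\end{remark}

\end{document}
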